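# The Attainable Geometry of Conditional Control: Work, Information, and Memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** The work gained by conditioning a unitary on the branch of an ensemble is the inner product of the energy gaps with a passive spectral rearrangement vector. Which vectors occur, and at what cost, has remained open. For every average state, we find the exact set of attainable pairs of rearrangement vector and Holevo information. This gives the full range of work at each value of the information, and the optimal state-independent linear bounds for every Hamiltonian. With a finite memory the attainable vectors form a polytope, and each is reached at the least information allowed without a memory limit. Two noncommuting branches can reach optima for which commuting branches need as many outcomes as there are levels. Any rearrangement can nevertheless be matched or exceeded by commuting branches with twice the minimum number of outcomes and at most $\ln 3$ above the minimum information, in every dimension. Finally, ensembles that agree in every information measure can differ in work by almost the entire bandwidth.

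---

*Introduction.*—A demon with access to a heat bath converts information into work at a fixed rate, set by the temperature [1,2]. A demon that can only apply unitaries has no such exchange rate. Its yield is limited by the passive energy of the states it prepares [3], and therefore depends on their whole spectra.

The gain from conditioning in this setting is known as the daemonic gain [4]. It has been optimized over generalized measurements of a given ancilla [5], bounded by the energy left in the passive state [6], and compared with bath-assisted extraction, where the Holevo information governs the gain [7].

De Oliveira *et al.* [8] recently wrote this gain as $W_{\rm cc}=\boldsymbol{\Delta\epsilon}\cdot\mathbf R$, where $\boldsymbol{\Delta\epsilon}$ lists the energy gaps and $\mathbf R$ is a passive spectral rearrangement vector. They bounded $W_{\rm cc}$ from above by the Holevo information $\chi$, and gave a qutrit example in which $\chi$ and a trace-distance measure fail to fix it. They left open which vectors $\mathbf R$ are admissible.

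Parts of that question have answers in other fields. Majorization decides which ensembles of spectra are compatible with a given average [9,10]. Shannon bounded a conditional entropy in terms of the averaged sorted distribution [11], and Li has developed one of these bounds as the discrete layered entropy [12]. Horn's inequalities decide when a state is an average of $m$ unitary copies of another, which fixes the communication cost of entanglement conversion [13]. The catalytic version of that cost has recently been found [14].

In this Letter we determine the admissible rearrangements together with their cost in information and memory. We first obtain the exact joint range of $\mathbf R$ and $\chi$, and from it the sharp relations between information and work. We then limit the number of branches, and show that information and memory can be minimized together up to universal constants. The Supplemental Material contains all proofs.

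*Conditional ensembles.*—The Hamiltonian has levels $\epsilon_1\le\dots\le\epsilon_d$ and bandwidth $\Delta H=\epsilon_d-\epsilon_1$. An ensemble $\{p_a,\rho_a\}$ has finitely many branches and average $\bar\rho$. Spectra are listed in nonincreasing order, and $\lambda$ is the spectrum of $\bar\rho$. We write $\Lambda_k(x)=x_1+\dots+x_k$, with $\Lambda_0=0$ and $\Lambda_k=1$ for $k\ge d$. Logarithms are natural and $k_B=1$.

The rearrangement vector is equivalent to the *mean spectrum* $\mu$:

$$
\mu=\sum_a p_a\,\lambda^\downarrow(\rho_a),\qquad R_k=\Lambda_k(\mu)-\Lambda_k(\lambda). \tag{1}
$$

Indeed $\mu_i=\lambda_i+R_i-R_{i-1}$, with $R_0=R_d=0$. We use $\mathbf R$ and $\mu$ interchangeably. With $\Delta\epsilon_k=\epsilon_{k+1}-\epsilon_k$, the identity of Ref. [8] is

$$
W_{\rm cc}=\epsilon\cdot(\lambda-\mu)=\boldsymbol{\Delta\epsilon}\cdot\mathbf R. \tag{2}
$$

Its bound in terms of $\chi=S(\bar\rho)-\sum_ap_aS(\rho_a)$ is

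$$
W_{\rm cc}\le\Delta H\sqrt{\chi/2}. \tag{3}
$$

Every ensemble can be produced by the coherent protocol of Ref. [8], given one memory level per branch. One starts from $\bar\rho$ and uses Kraus operators $K_a=\sqrt{p_a\rho_a}\,\bar\rho^{-1/2}$, adding the projector on $\ker\bar\rho$ to one of them if necessary.

*Attainable rearrangements.*—Let $\mathcal R$ be the polytope defined, for $k=1,\dots,d-1$, by

$$
R_k\ge0,\qquad R_{k-1}-2R_k+R_{k+1}\le\lambda_k-\lambda_{k+1},\qquad R_{d-1}\le\lambda_d. \tag{4}
$$

These conditions say that $\mu$ is a nonincreasing probability vector that majorizes $\lambda$. Define also $\eta_i=i\ln i-(i-1)\ln(i-1)$, its gap vector $\boldsymbol{\Delta\eta}$, and $\chi_0=S(\lambda)-\eta\cdot\lambda$.

**Result 1.** *An ensemble with average $\bar\rho$, rearrangement $\mathbf R$ and Holevo information $\chi$ exists if and only if $\mathbf R\in\mathcal R$ and*

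$$
\chi_-(\mathbf R):=S(\lambda)-S(\mu)\ \le\ \chi\ \le\ \chi_0+\boldsymbol{\Delta\eta}\cdot\mathbf R=:\chi_+(\mathbf R). \tag{5}
$$

*The value $\chi_-$ is attained exactly when every branch has spectrum $\mu$, and $d$ commuting branches suffice for this. Moreover, $\chi_+-\chi_-\le\ln(1+\ln d)$.*

The condition $\mathbf R\in\mathcal R$ is the criterion of Refs. [9,10], and for classical variables the two inequalities are Shannon's [11,12]. Result 1 shows that these conditions are jointly sufficient: prescribing the average state imposes no further restriction. It also shows that $\mathbf R$ determines the information to within $\ln(1+\ln d)$.

*Work at given information.*—Assume here that $\bar\rho$ has full rank. Otherwise one restricts to its support and to the same number of lowest levels.

For $T>0$ put $\gamma_i=e^{-\epsilon_i/T}$ and $Z_k=\sum_{i\le k}\gamma_i$. Draw the least concave majorant of the points $(Z_k,\Lambda_k(\lambda))$, $k=0,\dots,d$, as in isotonic regression [15]. Let $s_i$ be its slope between $Z_{i-1}$ and $Z_i$, and set

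$$
\mu^T_i=s_i\,e^{-\epsilon_i/T}. \tag{6}
$$

This spectrum is thermal within consecutive blocks of levels, and gives each block the same weight as $\lambda$ does.

**Result 2.** *At each $\chi\in[0,S(\lambda)]$, the attainable values of $W_{\rm cc}$ fill an interval $[W_-,W_+]$. The upper boundary is the curve*

$$
\chi=S(\lambda)-S(\mu^T),\qquad W_+=\epsilon\cdot(\lambda-\mu^T),\qquad 0<T<\infty. \tag{7}
$$

*It runs from the origin to the maximal work $\epsilon\cdot\lambda-\epsilon_1$, after which $W_+$ is constant. The lower boundary is the linear program*

$$
W_-=\min\{\boldsymbol{\Delta\epsilon}\cdot\mathbf R:\ \mathbf R\in\mathcal R,\ \boldsymbol{\Delta\eta}\cdot\mathbf R\ge\chi-\chi_0\}. \tag{8}
$$

*If $\lambda$ is nondegenerate, then*

$$
(\chi-\chi_0)\min_k\frac{\Delta\epsilon_k}{\Delta\eta_k}\ \le\ W_{\rm cc}\ \le\ \chi\,\max_k\frac{\Delta\epsilon_k}{\ln(\lambda_k/\lambda_{k+1})}, \tag{9}
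$$

*and both coefficients are optimal.*

The upper bound is linear in $\chi$, unlike Eq. (3). Its coefficient is the largest virtual temperature [16] between adjacent levels of the passive state. For a thermal state it becomes the Sagawa–Ueda bound [1].

The lower bound has no counterpart in Ref. [8]. When the Hamiltonian is nondegenerate, $\chi_0$ is exactly the most information that an ensemble can carry while yielding no work.

The best bounds that do not refer to $\bar\rho$ can also be found. Let $\bar\epsilon_k$ be the mean of the $k$ lowest levels, and

$$
G_k(T)=T\ln\Big(\frac1k\sum_{i\le k}e^{-(\epsilon_i-\bar\epsilon_k)/T}\Big). \tag{10}
$$

**Result 3.** *For every Hamiltonian and every $T>0$, the maximum over all ensembles, with any average state, is*

$$
\max\,(W_{\rm cc}-T\chi)=\max_{1\le k\le d}G_k(T). \tag{11}
$$

*It is attained with $\bar\rho$ proportional to a projector.*

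Equation (3) follows from the estimate $G_k\le\Delta H^2/8T$, which can be far from tight. For $n$ noninteracting qubits of gap $\omega$, with arbitrarily correlated states and global control, Eq. (11) gives

$$
W_{\rm cc}\le\omega\sqrt{n\chi/2}. \tag{12}
$$

This improves Eq. (3) by a factor $\sqrt n$, and the constant is optimal.

*Finite memory.*—Let $\mathcal R_m$ be the set of rearrangements of ensembles with average $\bar\rho$ and at most $m$ branches. Result 1 gives $\mathcal R_d=\mathcal R$. For smaller $m$ one might expect to pay for the missing memory with extra information. This does not happen as long as $\mathbf R$ can be realized at all.

**Result 4.** *A vector $\mathbf R\in\mathcal R$ lies in $\mathcal R_m$ if and only if there are unitaries $V_a$ with*

$$
\bar\rho=\frac1m\sum_{a=1}^mV_a\,{\rm diag}(\mu)\,V_a^\dagger. \tag{13}
$$

*Hence $\mathcal R_m$ is the convex polytope cut out by Horn's inequalities, and $m$ branches attain $\chi_-(\mathbf R)$ at each of its points. It has a componentwise greatest element,*

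$$
R^{(m)}_k=\Lambda_{mk}(\lambda)-\Lambda_k(\lambda). \tag{14}
$$

Daftuar and Hayden showed that the probabilities of isospectral branches can be made equal [13]. Here the same symmetry also makes unequal spectra equal. Equation (14) parallels a block-sum inequality of Ref. [13] and the optimal hint in guessing problems [17].

The branches in Eq. (13) need not commute, and this freedom can save almost all of the memory.

**Result 5.** *Two branches realize $\mathbf R\in\mathcal R$ at information $\chi_-(\mathbf R)$ whenever*

$$
R_{k-1}+R_{k+1}\le\lambda_k-\lambda_{k+1}\qquad(k=1,\dots,d-1). \tag{15}
$$

*If $\lambda_1>\dots>\lambda_d>0$, this region contains the nonempty open set*

$$
0<4R_k<\mu_k-\mu_{k+1}\quad(k=1,\dots,d-1),\qquad\mu_d>0. \tag{16}
$$

*For almost every $\mathbf R$ in this set, mutually commuting branches attain $\chi_-(\mathbf R)$ only if there are at least $d$ of them.*

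To express this in terms of work, fix such an $\mathbf R$ and take $\epsilon_i=-T\ln\mu_i$. Then $\mu$ is the unique optimal spectrum at the point (7). A demon with two branches reaches that point. Every demon with fewer than $d$ commuting branches, and no more information, extracts strictly less.

*Memory and information together.*—A demon usually needs only to perform at least as well as a target. By Eq. (2), an ensemble with rearrangement $\mathbf R'$ does so for every Hamiltonian exactly when $\mathbf R'\ge\mathbf R$ componentwise.

Among such ensembles, the least information is $\chi_-(\mathbf R)$, by Result 1 and Schur concavity of the entropy. The least number of branches is $m_0=\min\{m:\mathbf R\le\mathbf R^{(m)}\}$, by Result 4.

These two minima can be far from compatible. Take $\bar\rho$ maximally mixed, and $\mu=(1-\delta)\lambda+\delta\,(1,0,\dots,0)$ with $0<\delta\le1/(d-1)$. Then $m_0=2$. Attaining $\chi_-$ requires Eq. (13), which here writes the identity as a sum of $m$ rank-one operators and so forces $m\ge d$. A similar rank obstruction appears in Ref. [14].

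A constant allowance removes this conflict in every dimension.

**Result 6.** *For every $\bar\rho$, every $\mathbf R\in\mathcal R$ and every integer $c\ge1$, there is an ensemble of at most $m_0+c$ commuting branches with average $\bar\rho$ and*

$$
\mathbf R'\ge\mathbf R,\qquad\chi'\le\chi_-(\mathbf R)+\ln\!\Big(2+\frac{m_0}{c}\Big). \tag{17}
$$

The choice $c=m_0$ costs one extra bit of memory and $\ln3$ of extra information. The construction is explicit, acts on a single copy, and does not depend on the Hamiltonian.

This settles the three-way trade-off up to constants, without Horn's inequalities. Let $W^\star(\chi,m)$ be the largest work with information at most $\chi$ and at most $m$ branches. Let $\widehat W(\chi,m)$ be the maximum of $\boldsymbol{\Delta\epsilon}\cdot\mathbf R$ subject to Eq. (4), $\mathbf R\le\mathbf R^{(m)}$ and $\chi_-(\mathbf R)\le\chi$. This is a convex program with $O(d)$ constraints, and Results 1, 4 and 6 give

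$$
W^\star(\chi,m)\le\widehat W(\chi,m)\le W^\star(\chi+\ln3,\,2m). \tag{18}
$$

The second inequality holds even with commuting branches. The quantum advantage of Result 5 can therefore always be bought back at this fixed price.

*Informational equivalence.*—The example of Ref. [8] leaves open whether a finer information measure could determine the work. Following Blackwell [18], call two ensembles *equivalent* if they have the same probabilities and there are channels converting the branches of each into those of the other. Equivalent ensembles agree in every quantity that obeys data processing, including Holevo, Rényi and accessible informations and all trace distances.

Consider two diagonal qutrit ensembles, both with probabilities $(3/4,1/4)$:

$$
\big\{(\tfrac13,\tfrac13,\tfrac13),\,(1,0,0)\big\}\qquad\text{and}\qquad\big\{(\tfrac23,\tfrac16,\tfrac16),\,(0,\tfrac12,\tfrac12)\big\}. \tag{19}
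$$

Both average to $(\tfrac12,\tfrac14,\tfrac14)$, and the stochastic map $x\mapsto(x_2+x_3,x_1/2,x_1/2)$ exchanges them. Their rearrangements are $(0,0)$ and $(\tfrac18,\tfrac18)$. For every Hamiltonian, the first yields nothing and the second yields $\Delta H/8$.

In higher dimension the ambiguity approaches the whole range $0\le W_{\rm cc}\le\Delta H$.

**Result 7.** *For every integer $n\ge2$ there are a Hamiltonian and two equivalent ensembles, with the same average state, such that*

$$
W_{{\rm cc},1}=(1-1/n)\,\Delta H,\qquad W_{{\rm cc},2}\le\Delta H/n. \tag{20}
$$

*Conclusion.*—We have characterized the admissible passive spectral rearrangements for every average state and every memory size, and found the exact interval of information compatible with each when memory is unrestricted. The rearrangement fixes the information up to a double logarithm of the dimension. In the other direction, all information measures together can leave the work almost entirely undetermined. The least information and the least memory needed to match a rearrangement are compatible up to universal constants.

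We do not claim that the constants in Eq. (18) are optimal. We have also not determined the *largest* information compatible with $\mathbf R$ when the number of branches is limited. The cost of resetting the memory is not included in $W_{\rm cc}$.

---

## SUPPLEMENTAL MATERIAL

Throughout, $u_k=(1/k,\dots,1/k,0,\dots,0)$ has $k$ nonzero entries. Every nonincreasing probability vector is a mixture

$$
x=\sum_kw_ku_k,\qquad w_k=k(x_k-x_{k+1}),\qquad x_{d+1}=0. \tag{S1}
$$

We also write $F_T(x)=\epsilon\cdot x-TS(x)$, a strictly convex function.

### I. Joint range of rearrangement and information

*Necessity.* Ky Fan sums are convex, so $R_k\ge0$. The remaining conditions in Eq. (4) state that $\mu_k\ge\mu_{k+1}$ and $\mu_d\ge0$, which hold by Eq. (1).

Strict concavity of the entropy gives $\sum_ap_aS(\rho_a)\le S(\mu)$, with equality exactly when all branches of positive probability have spectrum $\mu$. This is the lower bound in Eq. (5).

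Since $\eta\cdot u_k=\ln k=S(u_k)$, concavity and Eq. (S1) give $S(x)\ge\eta\cdot x$ for nonincreasing $x$. Averaging over the branches, and summing by parts as in Eq. (2),

$$
\chi\le S(\lambda)-\eta\cdot\mu=\chi_0+\boldsymbol{\Delta\eta}\cdot\mathbf R.
$$

*Sufficiency.* If $\mathbf R\in\mathcal R$, then $\mu$ majorizes $\lambda$. Hence $\lambda=\sum_\pi c_\pi\,\pi\mu$ is a convex combination of permutations of $\mu$ [19]. These vectors lie in an affine space of dimension $d-1$, so Carathéodory's theorem allows at most $d$ terms.

Write $\mu=\sum_kw_ku_k$. For $t\in[0,1]$, take the following branches, diagonal in an eigenbasis of $\bar\rho$:

$$
\rho_{\pi,k}={\rm diag}\,\pi\big[(1-t)\mu+t\,u_k\big],\qquad p_{\pi,k}=c_\pi w_k. \tag{S2}
$$

The vector in brackets is nonincreasing, and its average over $k$ is $\mu$. So for every $t$ the average state is $\bar\rho$ and the mean spectrum is $\mu$.

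The information is continuous in $t$. At $t=0$ it equals $\chi_-$, and there are at most $d$ distinct branches. At $t=1$ it equals $S(\lambda)-\sum_kw_k\ln k=\chi_+$. All intermediate values therefore occur.

*Width.* The Gibbs variational principle and $\eta_i\ge\ln i$ give

$$
\chi_+-\chi_-=S(\mu)-\eta\cdot\mu\le\ln\sum_ie^{-\eta_i}\le\ln(1+\ln d).
$$

This completes the proof of Result 1.

### II. Boundaries of the work band

The function $\chi_-$ is convex and $\chi_+$ is affine. The region (5) is therefore compact and convex, and so is its projection on the $(\chi,W_{\rm cc})$ plane. Each vertical section is an interval.

*Upper boundary.* By Result 1, every ensemble satisfies

$$
W_{\rm cc}-T\chi\le F_T(\lambda)-F_T(\mu), \tag{S3}
$$

and equality is attainable for every admissible $\mu$. We show that $\mu^T$ minimizes $F_T$ among these.

Both $s_i$ and $\gamma_i$ are positive and nonincreasing, so $\mu^T$ is nonincreasing. Its partial sum $\Lambda_k(\mu^T)$ is the height of the majorant at $Z_k$. Hence $\mu^T$ is admissible, and $\Lambda_k(\mu^T)=\Lambda_k(\lambda)$ whenever $s_k>s_{k+1}$.

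With $D$ the relative entropy, $F_T(\mu)/T=D(\mu\|\mu^T)+\sum_i\mu_i\ln s_i$. Summation by parts then gives

$$
\frac{F_T(\mu)-F_T(\mu^T)}{T}=D(\mu\|\mu^T)+\sum_{k<d}\big[\Lambda_k(\mu)-\Lambda_k(\mu^T)\big]\ln\frac{s_k}{s_{k+1}}.
$$

Every term is nonnegative for admissible $\mu$. So $\mu^T$ is the unique minimizer, and each point of Eq. (7) lies on the upper boundary.

Uniqueness and compactness make $\mu^T$ continuous in $T$. Comparison with $\lambda$ gives $T[S(\lambda)-S(\mu^T)]\le\Delta H$, so the curve tends to the origin as $T\to\infty$. Comparison with $u_1$ gives $\epsilon\cdot\mu^T\le\epsilon_1+T\ln d$, so the work tends to its maximum as $T\to0$. An ensemble of pure states has that same work at $\chi=S(\lambda)$, and convexity supplies the constant segment.

*Lower boundary.* By Result 1, every ensemble is feasible for Eq. (8). If $\chi\le\chi_0$, then $\mathbf R=0$ is attainable at information $\chi$. Otherwise, scale a minimizer toward zero until $\chi_+(\mathbf R)=\chi$. It stays in $\mathcal R$, its work does not increase, and Result 1 realizes it.

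*Linear bounds.* Summation by parts gives

$$
\chi\ge\chi_-(\mathbf R)=D(\mu\|\lambda)+\sum_kR_k\ln\frac{\lambda_k}{\lambda_{k+1}}. \tag{S4}
$$

Also $\chi-\chi_0\le\sum_kR_k\Delta\eta_k$, with every $\Delta\eta_k>0$. Since $R_k\ge0$, comparing each sum with Eq. (2) term by term proves Eq. (9).

For optimality, let $\mathbf R$ have a single nonzero component $t$, at the index where the relevant extremum occurs. It is admissible for small $t$. At $\chi=\chi_+$ the lower bound is an equality. At $\chi=\chi_-$ the upper bound is tight to first order in $t$, because $D(\mu\|\lambda)=O(t^2)$.

### III. State-independent bounds

*Proof of Result 3.* By Eq. (S3), it suffices to show that $F_T(\lambda)-F_T(\mu)\le\max_kG_k$ whenever $\mu$ majorizes $\lambda$. We may assume that $\mu$ is strictly decreasing. Otherwise, mix both vectors with a small amount of one strictly decreasing probability vector and use continuity.

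Fix $\mu$, and consider the polytope of normalized vectors $x$ with

$$
x_k\ge x_{k+1},\qquad\Lambda_k(x)\le\Lambda_k(\mu)\qquad(k=1,\dots,d-1).
$$

It contains $\lambda$, and the convex function $F_T$ is maximal at a vertex.

The two constraints at a given $k$ cannot both be tight, since $\Lambda_k(x)=\Lambda_k(\mu)$ implies $x_k\ge\mu_k>\mu_{k+1}\ge x_{k+1}$. A vertex has at least $d-1$ tight constraints, hence exactly one for each $k$. It is therefore obtained by averaging $\mu$ over consecutive blocks $B$.

Let a block have size $n_B$, weight $w_B$, mean energy $\bar\epsilon_B$ and partition sum $Z_B=\sum_{i\in B}\gamma_i$. Its contribution to $F_T(x)$ is $w_B\bar\epsilon_B+Tw_B\ln(w_B/n_B)$. By the log-sum inequality, its contribution to $F_T(\mu)$ is at least $Tw_B\ln(w_B/Z_B)$.

Put $g_B=\bar\epsilon_B+T\ln(Z_B/n_B)$. Then

$$
F_T(x)-F_T(\mu)\le\sum_Bw_Bg_B=\sum_{k}(x_k-x_{k+1})\sum_{B\subseteq\{1,\dots,k\}}n_Bg_B,
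$$

where only the last indices $k$ of blocks contribute. Concavity of the logarithm bounds the inner sum by $k\bar\epsilon_k+kT\ln(Z_k/k)=kG_k$. Since $\sum_kk(x_k-x_{k+1})=1$, the upper bound follows.

For equality, take $\lambda=u_k$, and let $\mu$ be the Gibbs distribution on the $k$ lowest levels. It majorizes $u_k$, and $F_T(\lambda)-F_T(\mu)=G_k$. Result 1 realizes this pair with equality in Eq. (S3).

*Proof of Eq. (12).* As a function of $\beta=1/T$, the quantity $G_k/T$ and its first derivative vanish at $\beta=0$. Its second derivative is the energy variance of the Gibbs distribution on the $k$ lowest levels. If all these variances are at most $v$, then $G_k\le v/2T$. Optimizing Eq. (11) over $T$ gives

$$
W_{\rm cc}\le\sqrt{2v\chi}. \tag{S5}
$$

The general value $v=\Delta H^2/4$ recovers Eq. (3).

For $n$ qubits, the number $j$ of excitations in such a distribution has law $q_j\propto c_j\binom nje^{-\beta\omega j}$. Here $c=(1,\dots,1,c_J,0,\dots,0)$ with $0<c_J\le1$, a log-concave sequence.

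We use a standard crossing argument [20]. Discard the trivial case of zero variance, and let $b$ be the binomial law on $\{0,\dots,n\}$ with the same mean as $q$. The ratio $q/b$ is log-concave. So either $q=b$, or $\{j:q_j>b_j\}$ is an interval $[j_1,j_2]$. In the second case

$$
\sum_j(q_j-b_j)(j-j_1)(j-j_2)\le0,
$$

because every term is nonpositive. The means agree, so ${\rm Var}_q\le{\rm Var}_b\le n/4$. Thus $v=n\omega^2/4$ is allowed in Eq. (S5), which proves Eq. (12).

For $\bar\rho$ maximally mixed and $\mu$ thermal with $\beta\to0$, one has $W_{\rm cc}\sim v\beta$ and $\chi_-\sim v\beta^2/2$. The constant is therefore optimal.

### IV. Ensembles with a limited number of branches

We use the solution of Horn's problem [21–23] in the following form. Let $\mathcal K_m$ be the set of tuples $(\alpha^1,\dots,\alpha^m;\nu)$ of nonincreasing vectors in $\mathbb R^d$ for which there are Hermitian matrices with spectra $\alpha^a$ whose sum has spectrum $\nu$. Then $\mathcal K_m$ is a convex polyhedral cone. Apart from the ordering, it is defined by equality of traces and the inequalities

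$$
\sum_{i\in K}\nu_i\le\sum_{a=1}^m\sum_{i\in I_a}\alpha^a_i. \tag{S6}
$$

Here $I_1,\dots,I_m,K$ are subsets of $\{1,\dots,d\}$ of a common size $r<d$. Each subset $\{i_1<\dots<i_r\}$ is assigned the partition $(i_r-r,\dots,i_1-1)$. The inequality is included when the Schur function of $K$ occurs in the product of those of the $I_a$.

*Proof of Result 4.* An ensemble with at most $m$ branches gives a point of $\mathcal K_m$ with $\alpha^a=p_a\lambda^\downarrow(\rho_a)$ and $\nu=\lambda$, where unused branches contribute zero. Every cyclic shift of the $\alpha^a$ gives another point. By convexity, their average

$$
(\mu/m,\dots,\mu/m;\lambda) \tag{S7}
$$

also belongs to $\mathcal K_m$. Conjugating the corresponding matrices by a common unitary makes their sum equal to $\bar\rho$, which is Eq. (13).

Conversely, Eq. (13) is an ensemble with mean spectrum $\mu$ and information $\chi_-$. Inserting Eq. (S7) into Eq. (S6) gives finitely many linear inequalities for $\mathbf R$.

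For Eq. (14), choose in each branch $k$ orthonormal eigenvectors with the largest eigenvalues. Let $P$ project on the span of all of them, so that ${\rm rank}\,P\le mk$. Ky Fan's principle gives

$$
\Lambda_k(\mu)\le\sum_ap_a{\rm Tr}(P\rho_a)={\rm Tr}(P\bar\rho)\le\Lambda_{mk}(\lambda).
$$

Equality holds for all $k$ when branch $a$ collects the eigenvectors of $\bar\rho$ with index $i\equiv a\pmod m$.

*Two branches.* Put $v_k=ku_k$, and $\tilde v_k=(v_{k-1}+v_{k+1})/2$ for $k<d$, with $v_0=0$. The vector $\tilde v_k$ is nonincreasing. It is the average of $v_k$ and the vector obtained from $v_k$ by exchanging entries $k$ and $k+1$. Hence $\mathcal K_2$ contains

$$
(v_k/2,v_k/2;\tilde v_k)\qquad\text{and}\qquad(v_k/2,v_k/2;v_k).
$$

Condition (15) is equivalent to $2R_k\le\mu_k-\mu_{k+1}$. Add the first points with weights $2R_k$, for $k<d$. Add the second with weights $\mu_k-\mu_{k+1}-2R_k$, for $k\le d$. All weights are nonnegative.

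The first two entries of the sum equal $\mu/2$, by Eq. (S1). With $e_k$ the standard basis vectors, the last entry is $\mu-\sum_kR_k(e_k-e_{k+1})=\lambda$. This gives Eq. (13) with $m=2$.

*Commuting branches.* The set (16) contains every sufficiently small $\mathbf R$ with positive components. Let $\mathbf R$ lie in it, and suppose that $m<d$ commuting branches attain $\chi_-$. They all have spectrum $\mu$. In a common eigenbasis,

$$
\lambda=Q\mu,\qquad Q=\sum_{a=1}^mp_a\pi_a,
$$

with permutation matrices $\pi_a$.

Since $Q$ is doubly stochastic, the weights crossing the cut at $k$ in the two directions agree:

$$
\kappa_k:=\sum_{i\le k<j}Q_{ij}=\sum_{j\le k<i}Q_{ij}.
$$

It follows that

$$
R_k=\sum_{j\le k<i}Q_{ij}\mu_j-\sum_{i\le k<j}Q_{ij}\mu_j\ \ge\ \kappa_k(\mu_k-\mu_{k+1}).
$$

Thus $\kappa_k<1/4$. The off-diagonal entries of row $i$ sum to at most $\kappa_{i-1}+\kappa_i<1/2$, so $Q$ is strictly diagonally dominant and invertible.

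For fixed permutations, $\mu=Q^{-1}\lambda$ is then a smooth function of $m-1\le d-2$ free probabilities. There are finitely many choices of permutations. The resulting spectra form a null set in the $(d-1)$-dimensional simplex, which completes the proof of Result 5.

### V. Simultaneous bound on memory and information

We prove Result 6. The construction overlays two partitions of the unit interval, a device also used in random number generation [24]. Put $M=m_0+c$.

*Construction.* First cut $[0,1)$ into consecutive half-open intervals $A_1,A_2,\dots$ of lengths $\lambda_1,\lambda_2,\dots$. Separately, cut it into consecutive intervals of lengths $\mu_1,\mu_2,\dots$, and divide each of these into $c$ equal *slots*. Omit empty intervals.

The two families of cuts together divide $[0,1)$ into *cells*. Number the cells from left to right, and deal them cyclically to $M$ branches.

Let $P(i,a)$ be the total length of the cells in $A_i$ that are dealt to branch $a$. In an eigenbasis of $\bar\rho$, set

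$$
p_a\rho_a={\rm diag}\big(P(1,a),\dots,P(d,a)\big).
$$

These operators commute and sum to $\bar\rho$.

*Rearrangement.* The segment $[0,\Lambda_k(\mu))$ is a union of initial cells. Each of them starts at the left end of a slot or of some $A_i$. At most $ck$ slots start in the segment. At most $m_0k$ of the $A_i$ do, because $\Lambda_k(\mu)\le\Lambda_{m_0k}(\lambda)$.

The segment thus contains at most $Mk$ cells, and each branch receives at most $k$ of them. These contribute to at most $k$ diagonal entries of that branch. Summing over the branches, the new mean spectrum satisfies $\Lambda_k(\mu')\ge\Lambda_k(\mu)$. Hence $\mathbf R'\ge\mathbf R$.

*Information.* Choose a uniform point in $[0,1)$. Let $I$ be the index of its interval $A_i$, $N$ its cell, and $Y$ its branch. The branches are diagonal, so $\chi'$ is the mutual information of $I$ and $Y$. Both are functions of $N$, and therefore

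$$
\chi'=S(\lambda)+S(Y)-S(N)+S(N|I,Y). \tag{S8}
$$

We have $S(Y)\le\ln M$. The cell determines the slot, so $S(N)\ge S(\mu)+\ln c$.

It remains to bound the last term. Let $n_i$ be the number of cells in $A_i$, so that $n_i-1$ slot boundaries lie in its interior. Since $\Lambda_i(\lambda)\le\Lambda_i(\mu)$,

$$
\sum_{j\le i}(n_j-1)\le c\,i.
$$

The $\lambda_i$ are nonincreasing, so summation by parts gives $\sum_i\lambda_i(n_i-1)\le c$.

The cells of $A_i$ are consecutive. Any one branch therefore receives at most $\lceil n_i/M\rceil\le1+(n_i-1)/M$ of them. By Jensen's inequality,

$$
S(N|I,Y)\le\sum_i\lambda_i\ln\Big(1+\frac{n_i-1}{M}\Big)\le\ln\Big(1+\frac cM\Big).
$$

Substituting into Eq. (S8),

$$
\chi'\le S(\lambda)-S(\mu)+\ln\frac{M+c}{c}=\chi_-(\mathbf R)+\ln\Big(2+\frac{m_0}{c}\Big).
$$

### VI. Equivalent ensembles with maximally different work

We prove Result 7. Take $n$ orthogonal sectors, where sector $j=1,\dots,n$ has basis labels $x\in\mathbb Z_{n^{n+j}}$. The branch label $a$ is uniform on $\mathbb Z_{n^n}$. Every branch is diagonal, gives weight $1/n$ to each sector, and is uniform on one residue class within it:

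- In ensemble 1, sector $j$ uses the class $x\equiv a\pmod{n^j}$.
- In ensemble 2, sector $j\ge2$ uses $x\equiv a\pmod{n^{j-1}}$, and sector 1 uses $x\equiv a\pmod{n^n}$.

Both ensembles average to the state that is uniform within each sector and gives each sector weight $1/n$.

To convert ensemble 1 into ensemble 2, measure $(j,x)$ and retain $x\bmod n^j$. Then prepare the uniform state on that residue class in sector $j+1$, or in sector 1 if $j=n$. Shifting the sectors in the opposite direction gives the reverse channel. The ensembles are therefore equivalent.

Let the Hamiltonian have $k=n^{n+1}$ levels at energy zero and all others at $\Delta H$, so that $W_{\rm cc}=\Delta H\,R_k$. The $k$ largest eigenvalues of $\bar\rho$ are those of sector 1, and $\Lambda_k(\lambda)=1/n$.

Each branch of ensemble 1 has rank $n\cdot n^n=k$, which gives $R_k=1-1/n$. In a branch of ensemble 2, every nonzero eigenvalue outside sector 1 equals $1/(nk)$. Its $k$ largest eigenvalues thus sum to at most $2/n$, which gives $R_k\le1/n$. This proves Eq. (20).
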